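\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\BA}{\mathbb{A}} \newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}} \newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}} \newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}} \newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}} \newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}} \newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}} \newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}} \newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}} \newcommand{\CN}{\mathcal{N}}
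\newcommand{\CO}{\mathcal{O}} \newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}} \newcommand{\CV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}} \newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\e}{\varepsilon} \newcommand{\Sch}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot} \DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Corr}{Corr}

\begin{document}

\title{The integral double shuffle algebra and sheaves on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every relation between Hecke operators on the equivariant $K$--theory of framed sheaves on the plane also holds, over $\BZ$, on the $K$--theory of moduli stacks of torsion-free sheaves on any smooth projective surface. In particular, the integral double shuffle algebra acts, as conjectured by Negu\c t, with no smoothness, coprimality or K\"unneth assumption. We deduce that his universal small shuffle algebra acts, and we show that its specialization to the $K$--theory of the surface does not.
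\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a smooth projective surface over $\BC$, and let $r\geq 1$. Throughout, $\CM$ is an open substack of the stack of rank $r$ torsion-free sheaves on $S$ such that:
\begin{itemize}
\item the sheaves in $\CM$ with given Chern classes form a stack of finite type;
\item if $\CF'\subset \CF$ has finite colength, then $\CF'\in\CM$ if and only if $\CF\in\CM$.
\end{itemize}
For example, $\CM$ may consist of the slope stable, or slope semistable, sheaves with any fixed $c_1$, for an ample divisor $H$. Let $\CU$ be the universal sheaf on $\CM\times S$. We write $K_\CM$ for the Grothendieck group of coherent sheaves, with integer coefficients, summed over all Chern classes.

Following the work of Nakajima, Grojnowski and Baranovsky in cohomology, Negu\c t \cite{N1} used modifications of colength one to define operators $e_n,f_n:K_\CM\to K_{\CM\times S}$. His main theorem gives quadratic relations between these operators and multiplication by exterior powers of $\CU$. On the diagonal $\Delta:S\hookrightarrow S\times S$, they become the quadratic Ding--Iohara--Miki relations over the ring:
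$$
\BK=\BZ[q_1^{\pm1},q_2^{\pm1}]^{\Sym},\qquad q_1+q_2\mapsto[\Omega^1_S],\qquad q=q_1q_2\mapsto[\omega_S].
$$

These are only the first of the expected relations. To obtain the elliptic Hall algebra from $e_n$ and $f_n$, one must divide commutators by:
$$
\e=(1-q_1)(1-q_2),
$$
which is nilpotent in $K_S$. For this reason, \cite{N2} considers further operators, indexed by $d=(d_1,\dots,d_n)\in\BZ^n$ and defined by flags of $n$ modifications at a single point. We recall them in Subsection \ref{sub:towers}. The full list of operators $K_\CM\to K_{\CM\times S}$ is:
\begin{equation}\label{eqn:gens}
e_d,\qquad f_d,\qquad \text{multiplication by }\wedge^k\CU,\ \wedge^k\CU^\vee,\ (\det\CU)^{\pm1}.
\end{equation}
Conjecture 1.1 of \cite{N2} states that these give an action of an integral form $\CA$ of the double shuffle algebra, also known as the elliptic Hall algebra. The known cases involve the following hypotheses:
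\begin{itemize}
\item \textbf{Assumption A:} $\CM$ consists of stable sheaves and $\gcd(r,c_1\cdot H)=1$.
\item \textbf{Assumption B:} the diagonal of $S$ has a K\"unneth decomposition, and the $K$--theory of the moduli space is generated by tautological bundles.
\item \textbf{Assumption S:} $\omega_S\cong\CO_S$ or $c_1(\omega_S)\cdot H<0$, so that $\CM$ is smooth.
\end{itemize}
The conjecture was proved in \cite{N2} under Assumptions A and B. It was proved in \cite{N3} under Assumptions A and S after tensoring with $\BQ$, and the integral statement was left open there. Related results include the categorical commutator of \cite{Z} and, in cohomology, \cite{MMSV}. We will remove all three assumptions and work over $\BZ$.

\subsection{}
Let $\CN_r$ be the moduli space of rank $r$ framed torsion-free sheaves on $\BP^2$, with its action of $\BT=\Gm^2\times\Gm^r$. Modifications at the origin of $\BA^2$ define operators \eqref{eqn:gens} on $K^\BT_{\CN_r}$. Let:
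$$
\CH_r\subset\End(K^\BT_{\CN_r})
$$
be the $\BK$--algebra they generate. When we compose operators $K_\CM\to K_{\CM\times S}$, the copies of $S$ already present are treated as parameters, and a subscript records which copy belongs to which operator. Our main result is the following.

\begin{theorem}\label{thm:main}
For any $S$ and $\CM$ as above, there is a $\BK$--linear map:
$$
\Phi:\CH_r\longrightarrow\Hom(K_\CM,K_{\CM\times S})
$$
which sends $1$ to the pull-back map and each generator \eqref{eqn:gens} to the operator of the same name, such that for all $a,b,c\in\CH_r$:
\begin{align}
\Phi(ab)&=\Delta^*\big(\Phi(a)_1\Phi(b)_2\big),\label{eqn:product}\\
\Phi(a)_1\Phi(b)_2-\Phi(b)_2\Phi(a)_1&=\Delta_*\Phi(c)\qquad\text{if }[a,b]=\e c.\label{eqn:commutator}
\end{align}
The same holds on $\CM\times S^l$, with the extra factors as parameters.
\end{theorem}

Two known facts relate this to $\CA$; neither is used in the proof of Theorem \ref{thm:main}. First, $\CA$ acts on $K^\BT_{\CN_r}$, and its generators act by the operators \eqref{eqn:gens} up to normalization \cite{FT,SV,N4,N5}. This gives a homomorphism $\CA\to\CH_r$. Second, every commutator in $\CA$, or in its half $\CS$, is divisible there by $\e$ \cite{N2}. The properties of $\Phi$ listed above constitute the definition of an action in \cite{N2}. Hence:

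\begin{corollary}\label{cor:main}
The integral double shuffle algebra $\CA$ acts on $K_\CM$, for every smooth projective surface $S$ and every $\CM$.
\end{corollary}

The papers \cite{N1,N2,N3} use the moduli scheme instead of the stack, with universal sheaves assumed to be compatible with the Hecke correspondences. In Subsection \ref{sub:scheme} we discuss this convention and show that the action descends to that setting. This proves Conjecture 1.1 of \cite{N2}, and so removes the hypothesis from Theorem 1.2 of \cite{N2} on the action of deformed $W$--algebras.

\subsection{}
It is also asked in \cite{N1} whether the $e_n$ satisfy all the relations of a certain small shuffle algebra. This algebra has a universal version $\CS_{\mathrm{sm}}$, and a specialization whose coefficients lie in the rings $K_{S^k}$; see Section \ref{sec:shuffle}. The question was posed for the specialization.

\begin{theorem}\label{thm:shuffle}
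\emph{(a)} The universal algebra $\CS_{\mathrm{sm}}$ acts on $K_\CM$ via $z_1^n\mapsto e_n$, for all $S$ and $\CM$.

\emph{(b)} For every $S$ and every non-empty $\CM$ satisfying Assumption A, this action does not factor through the specialization, even after tensoring with $\BQ$.
\end{theorem}

\subsection{}
Our starting point is the computation of $[e_n,f_m]$ in \cite{N1}, where one shows that the commutator is supported on the diagonal and then identifies it by a residue calculation. Residues only see the pairing of a correspondence with tautological classes, and for longer modifications this pairing need not determine the correspondence. The new ingredient is Theorem \ref{thm:detect}: the pairing becomes injective once the resolution $W\to V$ of $\CU$ is deformed to a generic matrix, and one works equivariantly for rescaling this matrix. The deformation exists only near the points of modification, and it contains complexes which are not sheaves. We therefore develop Hecke modifications of complexes in Section \ref{sec:geometry}.

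Theorem \ref{thm:main} is proved in Section \ref{sec:k}, and Theorem \ref{thm:shuffle} in Section \ref{sec:shuffle}. The Appendix treats punctual Quot schemes. We do not determine the kernel of $\Phi$, and we make no claim about lifts to derived categories.

\subsection{}
All stacks are disjoint unions of quotients of quasi-projective schemes by linearized actions of linear algebraic groups. We write $K^0_X$ for the Grothendieck ring of vector bundles, and $\Sch_\alpha$ for Schur functions. We freely use the localization sequence, the projective bundle formula, and invariance under affine bundles \cite{Th}. Since $K_X$ does not see nilpotents, we give all stacks their reduced structure, and evaluate functors of points on reduced stacks. Operations on complexes are derived.

A \textbf{two-term complex} is a perfect complex of Tor-amplitude $[-1,0]$. If $C=[C_1\to C_0]$ is one on $T$, then $\pi:\BP(C)\to T$ denotes the zero locus of $C_1\to\CO(1)$ in $\BP(C_0)$. The Koszul complex gives a virtual pull-back $\pi^!:K_T\to K_{\BP(C)}$. It depends only on $C$, being the pull-back to the derived projectivization \cite{J}. It commutes with proper push-forward and with flat, Gysin and other virtual pull-backs. If $C$ has rank $\rho$, then \cite[Appendix]{N1}:
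\begin{equation}\label{eqn:push}
\pi_*\big(\CO(k)\cdot\pi^!\xi\big)=\xi\cdot\Big(\Sym^kC-(-1)^\rho(\det C)^{-1}\Sym^{-k-\rho}C^\vee\Big),
\end{equation}
where negative symmetric powers are zero.

\section{Geometry of Hecke modifications}\label{sec:geometry}

\subsection{}
A \textbf{family} over $T$ consists of a smooth quasi-projective morphism $p:\Sigma\to T$ of relative dimension $2$, a two-term complex $E$ on $\Sigma$, and either one section $x$ or two sections $x,y$ of $p$. Let $\Gamma\subset\Sigma$ be the union of the sections, and $\omega$ the relative canonical bundle. For two sections, $i:T_\Delta\hookrightarrow T$ is the locus $x=y$.

Given $Y\to T$, a \textbf{finite sheaf} of length $n$ is a $Y$--flat coherent sheaf $Q$ on $\Sigma_Y$, set-theoretically supported on $\Gamma_Y$, such that $p_*Q$ has rank $n$. In $K$--theoretic formulas we write $Q$ for $p_*Q$. An \textbf{inclusion} $E'\subset E$ of colength $n$ is a morphism of two-term complexes whose cone $E/E'$ is a finite sheaf of length $n$. Inclusions have the following properties.
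\begin{enumerate}
\item Inclusions into $E$ correspond to finite quotients $Q$ of $H^0(E)$. Indeed, $Q$ has Tor-amplitude $[-2,0]$, so the fiber $E'$ of $E\to Q$ is a two-term complex exactly when $H^0(E)\to Q$ is onto. It is unique up to unique isomorphism, since $\Hom(E',Q[-1])=0$. As $Y$ is reduced, $Q$ is killed by the $n$--th power of the ideal of $\Gamma$. So inclusions of colength $n$ are parametrized by a projective $T$--stack $\Quot_n(E)$.
\item The duality $DE=E^\vee\otimes\omega[1]$ preserves two-term complexes and reverses inclusions. It replaces the cone $Q$ by the finite sheaf $Q^\vee\otimes\omega[2]$, whose direct image is dual to that of $Q$.
\item By the octahedral axiom, a composition of inclusions is an inclusion. Moreover, $E''\subset E$ factors as $E''\subset E'\subset E$ exactly when $E\to E/E'$ factors through $E/E''$.
\end{enumerate}

The basic example is $T=\CM\times S$ or $\CM\times S\times S$, with $\Sigma=T\times S$ and $E=\CU$. There, inclusions are ordinary inclusions of flat families of sheaves in $\CM$, because a sheaf of projective dimension $\leq1$ has no zero-dimensional subsheaves.

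\subsection{}\label{sub:towers}
We now state the definition of the operators \eqref{eqn:gens} from \cite{N4,N2} for an arbitrary family. Let $d=(d_1,\dots,d_n)$ and $E_n=E$. On $\BP(x^*E_n)$ we have $\CL_n=\CO(1)$ and an inclusion $E_{n-1}\subset E_n$ with cone $x_*\CL_n$. The lowest cohomology sheaf of $x^*x_*\CL_n$ gives a map:
\begin{equation}\label{eqn:cone}
\CL_n\otimes x^*\omega[1]\longrightarrow x^*x_*\CL_n[-1]\longrightarrow x^*E_{n-1}.
\end{equation}
At each point it is injective on $H^{-1}$, because $x^*E_n$ is a two-term complex. Hence its cone is a two-term complex with the same $H^0$ as $x^*E_{n-1}$. The projectivization of this cone carries $\CL_{n-1}=\CO(1)$ and $E_{n-2}\subset E_{n-1}$. Repeating the last step, we obtain a tower $Z\to T$ parametrizing flags $E_0\subset\dots\subset E_n$. The generator $e_d$ sends $\xi\in K_T$ to:
$$
\CL_1^{d_1}\cdots\CL_n^{d_n}\cdot\pi^!\cdots\pi^!\xi\in K_Z.
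$$
For $f_d$, we build the tower for $DE$ and dualize. This gives flags $E=E_0\subset\dots\subset E_n$ with $E_j/E_{j-1}=x_*\CL_j$, and we use the same formula. The remaining generators multiply by $\wedge^kx^*E$, $\wedge^kx^*E^\vee$ or $(\det x^*E)^{\pm1}$. The ring $\BK$ acts through $x^*\Omega^1_{\Sigma/T}$.

Consider a word $w$ in the generators, with each letter labeled by a section. We perform these constructions from right to left, each time starting from the last complex obtained. The outcome is a projective tower $Z_w\to T$, a chain of inclusions over it, and a map $K_T\to K_{Z_w}$. In the basic example, the last sheaf of the chain defines a map to $\CM$. Pushing forward along this map, while remembering the points of $S$, defines the operators \eqref{eqn:gens}. By base change, it also computes their compositions. The definition for $\CN_r$ is the same, with $x$ the origin.

\subsection{}\label{sub:corr}
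We need a group in which different words can be compared without referring to $\CM$. Let $\nu=(\nu_1,\dots,\nu_l)$ be a sequence of integers. A \textbf{zigzag} of type $\nu$ is a chain $E=E^0,E^1,\dots,E^l$ together with inclusions of colength $|\nu_j|$:
$$
E^{j-1}\supset E^j\quad\text{if }\nu_j>0,\qquad E^{j-1}\subset E^j\quad\text{if }\nu_j<0.
$$
Steps of colength zero are always omitted. The \textbf{degree} of the zigzag is $\sum\nu_j$, and its \textbf{length} is $\sum|\nu_j|$. By (1) and (2), zigzags of type $\nu$ form a projective $T$--stack $\fZ_\nu$. If $Q_j$ is the cone of the $j$--th step, we put:
$$
\delta=\sum_j\operatorname{sign}(\nu_j)\,Q_j\in K^0_{\fZ_\nu}.
$$
We consider two \textbf{moves}, both of which preserve the degree and $\delta$:
\begin{itemize}
\item compose two consecutive steps that go in the same direction;
\item cancel a step which is immediately followed by its reverse.
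\end{itemize}
A move is defined on a closed substack $\mathfrak C\subset\fZ_\nu$, and gives a morphism $\mathfrak C\to\fZ_{\nu'}$. Two zigzags over $Y$ are \textbf{equivalent} if they are joined by finitely many moves and inverse moves.

\begin{definition}
The group $\Corr_T$ is the quotient of $\bigoplus_\nu K_{\fZ_\nu}$ obtained by identifying, for each move, the two push-forwards of every class in $K_{\mathfrak C}$.
\end{definition}

This is a $K^0_T$--module graded by degree. An element has length $\leq N$ if it can be represented using zigzags of length $\leq N$. The following are immediate.
\begin{itemize}
\item If $Y$ is projective over $T$, equivalent zigzags over $Y$ induce the same map $K_Y\to\Corr_T$.
\item $\Corr$ has push-forwards along closed embeddings of the base, and pull-backs along smooth maps and regular embeddings. Pull-back to an affine bundle is an isomorphism.
\item A word $w$ and a class $\xi\in K_T$ define $[w]\xi\in\Corr_T$, compatibly with these pull-backs.
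\item For a symmetric function $\psi$ with integer coefficients, push-forward to $T$ defines a $K^0_T$--linear \textbf{pairing}:
$$
\langle\gamma,\psi\rangle=\pi_*\big(\gamma\cdot\psi(\delta)\big)\in K_T,\qquad\gamma\in\Corr_T.
$$
\end{itemize}
In the basic example, the last sheaf and the two points define a second morphism $\fZ_\nu\to\CM\times S\times S$. It is projective, as one sees by reading zigzags backwards, and it is unchanged by moves. We thus obtain:
\begin{equation}\label{eqn:realize}
\Corr_{\CM\times S\times S}\longrightarrow K_{\CM\times S\times S}.
\end{equation}

\begin{lemma}\label{lem:moves}
\emph{(a)} Given a commutative square of inclusions $E_-\subset E_j\subset E_+$ for $j=1,2$, replacing $E_1\supset E_-\subset E_2$ by $E_1\subset E_+\supset E_2$ inside a zigzag yields an equivalent zigzag.

\emph{(b)} Let $Y$ be projective over $T$, and let $Y^\circ\subset Y$ be open. Suppose a zigzag $\sigma$ over $Y$ is equivalent over $Y^\circ$ to a zigzag $\sigma'$. Then there is a projective morphism $Y'\to Y$, which is an isomorphism over $Y^\circ$, such that $\sigma'$ extends to $Y'$ and is equivalent there to $\sigma$.
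\end{lemma}

\begin{proof}
(a) Insert two canceling pairs to obtain:
$$
E_1\subset E_+\supset E_1\supset E_-\subset E_2\subset E_+\supset E_2.
$$
Compose to get $E_1\subset E_+\supset E_-\subset E_+\supset E_2$, and cancel the middle pair.

(b) The zigzags which lead from $\sigma$ to $\sigma'$ define a map from $Y^\circ$ to a product of stacks $\fZ_\nu$. Let $Y'$ be the closure of its graph. Being related by a given move is a closed condition, so it persists on $Y'$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $w_x$ and $w'_y$ be words labeled by $x$ and $y$, respectively, of total length $\leq N$. For any $\xi\in K_T$, there exists $\gamma\in\Corr_{T_\Delta}$ of length $\leq N$ with:
$$
[w_xw'_y]\xi-[w'_yw_x]\xi=i_*\gamma.
$$
\end{proposition}

\begin{proof}
Over $T\setminus T_\Delta$, a modification at one section does not change the complex near the other. So both towers restrict there to the same stack $Y^\circ$, the fiber product of $Z_{w_x}$ and $Z_{w'_y}$. The two classes on $Y^\circ$ agree, as virtual pull-backs commute. The two zigzags over $Y^\circ$ are equivalent, because adjacent steps with disjoint supports can be exchanged. If they have the same direction, compose them and factor in the other order. Otherwise, apply Lemma \ref{lem:moves}(a) to the square defined by the direct sum of the two cones.

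Apply Lemma \ref{lem:moves}(b) to the closure $Y$ of $Y^\circ$ in the product of the two towers, and extend the common class from $Y^\circ$ to $Y'$. Its push-forwards to the two towers are equal in $\Corr_T$. Each differs from the original class on that tower by a class supported over $T_\Delta$.
\end{proof}

\subsection{}
Let $X_{m,n}=\fZ_{(-m,n)}$. It parametrizes zigzags:
$$
E\subset E_+\supset E',\qquad P=E_+/E,\qquad Q=E_+/E',
$$
where $P$ and $Q$ have lengths $m$ and $n$. Thus $\delta=Q-P$. Let $X^\circ_{m,n}$ be the open locus where $H^0(E)\to Q$ is onto. Fix a degree $d$, and let $\Corr^{\leq m}_T$ be the sum of the images of $K_{X_{m',m'+d}}$ for $m'\leq m$. It is zero if $m<0$ or $m+d<0$.

\begin{proposition}\label{prop:normal}
\emph{(a)} An element of $\Corr_T$ of degree $d$ and length $\leq N$ lies in $\Corr_T^{\leq m}$ for some $m$ with $2m+d\leq N$.

\emph{(b)} Classes supported on $X_{m,m+d}\setminus X^\circ_{m,m+d}$ lie in $\Corr_T^{\leq m-1}$.
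\end{proposition}

\begin{proof}
Let $Y$ be a non-empty closed substack of $\fZ_\nu$ in case (a), or of the indicated complement in case (b). It suffices to find a non-empty open $Y^\circ\subset Y$ over which the zigzag is equivalent to one of type $(-m',m'+d)$, with $m'$ in the required range. Indeed, take $Y'$ as in Lemma \ref{lem:moves}(b). Any class on $Y$ is the sum of a push-forward from $Y'$ and a class supported on $Y\setminus Y^\circ$, so Noetherian induction applies.

(a) Suppose the zigzag contains $E_1\supset E_-\subset E_2$. By duality, this gives two finite quotients of $H^0(DE_-)$. After shrinking $Y$, the image of $H^0(DE_-)$ in their direct sum is flat. This image defines $E_-\subset E_+$, which factors through $E_1$ and $E_2$. Lemma \ref{lem:moves}(a) now exchanges a downward and an upward step without increasing the length. After finitely many exchanges all the upward steps come first, and we compose.

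(b) After shrinking $Y$, the cokernel $R$ of $H^0(E)\to Q$ is flat, of some length $k>0$. The map $E_+\to R$ factors through both $P$ and $Q$, so its fiber $E_0$ contains $E$ and $E'$. Canceling $E_0\subset E_+\supset E_0$ leaves $E\subset E_0\supset E'$, for which $m'=m-k$.
\end{proof}

\begin{definition}\label{def:generic}
Let $T$ be the quotient of an affine scheme by a reductive group. Let $p:\Sigma\to T$ be smooth and affine of relative dimension $2$, with a section $x$ whose ideal is $I$. Let $W,V$ be vector bundles on $\Sigma$. Let $\CB$ be a vector bundle on $T$, with a map:
$$
\CB\longrightarrow p_*(W^\vee\otimes V)
$$
which is surjective modulo $I^N$. Put $B=[\Tot(\CB)/\Gm]$, where $\Gm$ acts by scaling. On $\Sigma_B$ there is a tautological complex:
$$
E=[\,t\otimes W\xrightarrow{\ \phi\ }V\,],
$$
where $t$ is a generator of the character group of $\Gm$. We call this family over $B$ an \textbf{$N$--generic family}.
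\end{definition}

\begin{proposition}\label{prop:bundle}
For an $N$--generic family and $m+n\leq N$, we have:
$$
X^\circ_{m,n}\cong[\Tot(\CE)/\Gm]
$$
for a vector bundle $\CE$ on $\fQ=\Quot_m(W^\vee\otimes\omega)\times_T\Quot_n(V)$. The zero section of $\CE$ lies over that of $\CB$. On it, $Q$ and $tP^\vee$ are the tautological bundles of the second and first factor of $\fQ$, respectively.
\end{proposition}

\begin{proof}
We work over $\Tot(\CB)$; everything below is equivariant for scaling. A point of $\fQ$ is a pair of subsheaves $A\subset W^\vee$ and $A'\subset V$ with finite quotients of lengths $m$ and $n$. By duality, an inclusion $E\subset E_+$ of colength $m$ is the same as a subsheaf $A$ such that $\phi$ is a section of $A\otimes V\subset W^\vee\otimes V$. Then $E_+$ is the cone of $A^\vee\to V$.

A point of $X^\circ_{m,n}$ consists in addition of a quotient $V\to Q=V/A'$ and an extension of this map to $E_+$. Such an extension is a null-homotopy of $A^\vee\to V\to Q$, or equivalently a lift of $A^\vee\to V$ to $A'$. Since $A$ is a two-term complex:
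$$
\mathrm{Tor}_1(A,A')=\mathrm{Tor}_2(A,Q)=0
$$
after any base change. So $A\otimes A'$ is a sheaf, flat over $\fQ$, and a lift is a section of $A\otimes A'$ which maps to $\phi$. Therefore the points of $X^\circ_{m,n}$ over $\fQ$ are the sections of the kernel $\CE$ of the difference map:
$$
\CB\oplus p_*(A\otimes A')\longrightarrow p_*(W^\vee\otimes V).
$$
As $p$ is affine, both sides are flat over $\fQ$ and commute with base change. The map is onto, because the image of $A\otimes A'$ contains $I^{m+n}(W^\vee\otimes V)$. Hence $\CE$ is flat and commutes with base change. It is coherent, since the kernel of $A\otimes A'\to W^\vee\otimes V$ is supported on the section. So $\CE$ is a vector bundle. The last two claims are clear from the construction.
\end{proof}

\section{$K$--theory of Hecke modifications}\label{sec:k}

\subsection{}
In a generic family, correspondences are determined by their pairings. The proof will use repeatedly that a Laurent polynomial in $t$ whose top or bottom coefficient is a unit of $K^0_Y$ acts injectively on $K_{Y\times B\Gm}=K_Y[t^{\pm1}]$.

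\begin{theorem}\label{thm:detect}
Consider an $N$--generic family over $B$. If $\gamma\in\Corr_B$ is homogeneous of length $\leq N$, and $\langle\gamma,\psi\rangle=0$ for all $\psi$, then $\gamma=0$.
\end{theorem}

\begin{proof}
Let $d$ be the degree of $\gamma$. By Proposition \ref{prop:normal}(a), we have $\gamma\in\Corr_B^{\leq m}$, where $n=m+d$ satisfies $m+n\leq N$. By descending induction, it is enough to prove that $\gamma\in\Corr_B^{\leq m-1}$. Choose $\gamma_m\in K_{X_{m,n}}$ which represents $\gamma$ modulo $\Corr_B^{\leq m-1}$. By Proposition \ref{prop:normal}(b), it suffices to show that $\gamma_m$ vanishes on $X^\circ_{m,n}$.

Let $\alpha,\beta$ be partitions with at most $n$ and $m$ parts, respectively. The Berele--Regev factorization \cite{BR} provides a partition $\lambda$ such that:
\begin{equation}\label{eqn:br}
\Sch_\lambda(Q-P)=\pm\,\Sch_\alpha(Q)\,\Sch_\beta(P)\cdot\varrho,\qquad \varrho=\prod_{j=1}^n\prod_{k=1}^m(\mathsf q_j-\mathsf p_k),
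\end{equation}
for all bundles $Q,P$ of ranks $n,m$, with Chern roots $\mathsf q_j,\mathsf p_k$. On $X_{m',m'+d}$ with $m'<m$, we may add a trivial bundle of rank $m-m'$ to both $Q$ and $P$. This leaves $\delta$ unchanged and makes $\varrho$ zero. Therefore:
\begin{equation}\label{eqn:lower}
\big\langle\Corr_B^{\leq m-1},\Sch_\lambda\big\rangle=0.
\end{equation}

Let $\sigma:\fQ\times B\Gm\to X^\circ_{m,n}$ be the zero section from Proposition \ref{prop:bundle}. Its complement is a projective bundle over $\fQ$, and so is projective over $T$. On a projective $T$--stack, the class of any line bundle is integral over $K^0_T$. Indeed, write it as $L_1L_2^{-1}$ with each $L_j$ a quotient of a bundle from $T$; Koszul complexes give monic equations for $L_1$ and $L_2^{-1}$. So some monic polynomial $g(t)\in K^0_T[t]$ vanishes on the complement of $\sigma$. By the localization sequence:
\begin{equation}\label{eqn:eta}
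g(t)\cdot\gamma_m\big|_{X^\circ_{m,n}}=\sigma_*\eta\qquad\text{for some }\eta\in K_\fQ[t^{\pm1}].
\end{equation}

The image of $\sigma$ is proper over $B$, hence closed in $X_{m,n}$. So $g(t)\gamma_m-\sigma_*\eta$ is a class on $X_{m,n}$, and it lies in $\Corr_B^{\leq m-1}$ by Proposition \ref{prop:normal}(b). Let $o$ be the zero section of $\CB$, and $\pi:\fQ\to T$ the projection. By \eqref{eqn:br} and \eqref{eqn:lower}:
$$
0=g(t)\langle\gamma,\Sch_\lambda\rangle=\pm\,o_*\pi_*\big(\eta\varrho\cdot\Sch_\alpha(Q)\,\Sch_\beta(P)\big).
$$
The map $o_*$ is injective, because $o^*o_*$ is multiplication by a Koszul class, which is a Laurent polynomial in $t$ with an extreme coefficient equal to $1$. Since $\alpha$ and $\beta$ are arbitrary, we may apply Proposition \ref{prop:quot} to the two factors of $\fQ$ in turn, and to each coefficient of $t$. This gives $\eta\varrho=0$.

On the zero section, $\varrho$ is a polynomial in $t$ with constant term $(\det Q)^m$, so $\eta=0$. Finally, $g(t)$ acts injectively on $K_{X^\circ_{m,n}}=K_\fQ[t^{\pm1}]$. Thus \eqref{eqn:eta} shows that $\gamma_m$ vanishes on $X^\circ_{m,n}$.
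\end{proof}

\subsection{}
We next compute pairings, following the calculations with tautological classes in \cite{N1,N2}. Let $\fF$ be the free $\BK$--algebra on the symbols \eqref{eqn:gens}, and write $\CH_r=\fF/\CI_r$. The ideal $\CI_r$ is homogeneous for the degree. Fix $s\geq0$, and let $R$ be the representation ring of $GL_2\times GL_{s+r}\times GL_s$. It is a domain containing $\BK$.

Consider families with $E=[W\to V]$, where $V$ and $W$ have ranks $s+r$ and $s$. The restrictions of $\Omega^1_{\Sigma/T}$, $V$, $W$ to $x$ define a homomorphism $R\to K_T^0$, denoted by $\vartheta\mapsto\vartheta_x$. When there are two sections, we assume that $\Sigma$ is \'etale over $T\times S$, and that this map is an isomorphism over the union of the two sections. Then $x^*y_*\CO$ and $y^*x_*\CO$ are both the pull-back of $\CO_\Delta$ from $S\times S$.

\begin{lemma}\label{lem:universal}
There are elements $\Theta_a(\psi)\in R$, depending $\BK$--linearly on $a\in\fF$ and independent of the family, such that $\Theta_{[a,b]}(\psi)$ is divisible by $\e$ and:
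\begin{align}
\big\langle[a_x]\xi,\psi\big\rangle&=\xi\cdot\Theta_a(\psi)_x,\label{eqn:one}\\
\big\langle[a_xb_y]\xi-[b_ya_x]\xi,\psi\big\rangle&=\xi\cdot\CO_\Delta\cdot\big(\Theta_{[a,b]}(\psi)/\e\big)_x.\label{eqn:two}
\end{align}
\end{lemma}

\begin{proof}
On a tower we have $\delta=\sum\pm\CL_j$. A step at $x$ changes the class of $x^*E$ by $\mp\e_x\CL_j$ and that of $y^*E$ by $\mp\CO_\Delta\CL_j$, and likewise for a step at $y$. Passing to the cone of \eqref{eqn:cone} adds $q\CL_j$. For one section, repeated use of \eqref{eqn:push} therefore gives a universal expression \eqref{eqn:one}.

For two sections, we also use that $\CO_\Delta$ has rank zero and trivial determinant, and that:
\begin{equation}\label{eqn:zeta}
\CO_\Delta^2=\e\,\CO_\Delta,\qquad\CO_\Delta^\vee=\frac{\CO_\Delta}q,\qquad\sum_{k\geq0}z^k\Sym^k\CO_\Delta=1+\frac{\CO_\Delta\cdot z}{(1-z)(1-qz)}.
\end{equation}
The last identity is proved in \cite[Appendix]{N1}. So the whole computation can be carried out in the ring:
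$$
(R\otimes_\BZ R)\oplus R\,\mathbf d,\qquad(\vartheta\otimes\vartheta')\,\mathbf d=\vartheta\vartheta'\,\mathbf d,\qquad\mathbf d^2=\e\,\mathbf d,
$$
where $\mathbf d$ stands for $\CO_\Delta$. If we set $\mathbf d=0$, the two words do not interact, and their order is irrelevant. So the difference between the two orders is $\vartheta\,\mathbf d$ for some $\vartheta\in R$. If instead we multiply the two tensor factors and set $\mathbf d=\e$, we recover the computation for one section, since \eqref{eqn:zeta} also holds with $\e$ in place of $\CO_\Delta$. Hence $\e\vartheta=\Theta_{[a,b]}(\psi)$.
\end{proof}

\begin{lemma}\label{lem:plane}
If $a\in\CI_r$, then $\Theta_a(\psi)=0$ for all $s$ and $\psi$.
\end{lemma}

\begin{proof}
Let $\CV$ be the tautological bundle on $\CN_r$, with fibers $H^1(\CF(-1))$. Along a zigzag which starts at a fixed point $\CF$, we have $\delta=\CV-\CV|_\CF$, with $\CV$ pulled back via the last sheaf. Apply $a$ to the class of the point $\CF$, multiply by $\psi(\CV-\CV|_\CF)$, and take the equivariant Euler characteristic. By \eqref{eqn:one}, we find that $\Theta_a(\psi)$ vanishes at the weights of any equivariant resolution of $\CF|_{\BA^2}$ with ranks $s+r$ and $s$.

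Take $\CF=u_1J\oplus u_2\CO\oplus\dots\oplus u_r\CO$, where the $u_k$ are the framing characters. Here $J$ is the monomial ideal whose generators have exponents $(m_j,n_j)$, with:
$$
0=m_0<\dots<m_s,\qquad n_0>\dots>n_s=0.
$$
The weights of $V$ are $u_2,\dots,u_r$ and $v_j=u_1q_1^{m_j}q_2^{n_j}$ for $0\leq j\leq s$. Those of $W$ are $w_j=u_1q_1^{m_j}q_2^{n_{j-1}}$ for $1\leq j\leq s$. View $\Theta_a(\psi)$ as a Laurent polynomial in $q_1,q_2,v_0,u_2,\dots,u_r$ and the $2s$ ratios:
$$
w_j/v_{j-1}=q_1^{m_j-m_{j-1}},\qquad w_j/v_j=q_2^{n_{j-1}-n_j}.
$$
The first $r+2$ variables are algebraically independent. As $J$ varies, the ratios range independently over infinite sets. So the Laurent polynomial is zero.
\end{proof}

\subsection{}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Subsection \ref{sub:towers} defines $\Phi$ on $\fF$, where \eqref{eqn:product} holds by base change. We will prove \eqref{eqn:commutator} for all $a,b,c\in\fF$ such that $[a,b]-\e c\in\CI_r$. Since $S$ is projective, $\Delta_*$ has a left inverse, namely push-forward along a projection. The case $a=b=0$ therefore shows that $\Phi(\CI_r)=0$, and the Theorem follows.

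Let $T_0$ be the part of $\CM\times S^l\times S\times S$ with given Chern classes, and let $\xi\in K_{T_0}$. Choose a resolution $\CU\cong[W\xrightarrow{\phi_0}V]$ by vector bundles. In view of \eqref{eqn:realize}, it suffices to prove the vanishing of:
\begin{equation}\label{eqn:gamma}
\gamma=[a_xb_y]\xi-[b_ya_x]\xi-i_*\big([c_x]\,i^*\xi\big)\in\Corr_{T_0}.
\end{equation}
Let $N$ bound the lengths of all the words involved.

\smallskip
\emph{Step 1: making the family affine.} By the equivariant Jouanolou trick \cite{Ho}, there is an affine bundle $T\to T_0$ such that $T$ is the quotient of an affine scheme by a general linear group. We have $\Corr_{T_0}\cong\Corr_T$. Quasi-coherent sheaves have no higher cohomology on any stack affine over $T$. This applies to the union $\Gamma\subset T\times S$ of the two sections.

Similarly, let $\widetilde S\to S$ be a torsor under a vector bundle $\CG$, with $\widetilde S$ affine. The torsor $T\times\widetilde S\to T\times S$ is trivial over $\Gamma$. A trivialization identifies the preimage of $\Gamma$ with $\Tot(\CG|_\Gamma)$, on which $\CG$ has a tautological section. Extend this section to $T\times\widetilde S$, and let $\Sigma_0$ be its zero locus. The map $\Sigma_0\to T\times S$ is an isomorphism over $\Gamma$, and is \'etale along $\Gamma$ by the Jacobian criterion. Choose a function on $\Sigma_0$ which is $1$ on $\Gamma$ and $0$ on the non-\'etale locus, and let $\Sigma$ be its non-vanishing locus.

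Then $\Sigma$ is affine over $T$ and \'etale over $T\times S$, and it has the same infinitesimal neighborhoods of $\Gamma$ as $T\times S$. Hence replacing $T\times S$ by $\Sigma$ changes neither the towers nor the group $\Corr_T$.

\smallskip
\emph{Step 2: making the family generic.} Choose a vector bundle $\CB'$ on $T$ and a map $\CB'\to p_*(W^\vee\otimes V)$ which is surjective modulo the $N$--th power of the ideal of $x$. Put $\CB=\CB'\oplus\CO$, and send the generator of $\CO$ to $\phi_0$. As in Definition \ref{def:generic}, we get a family over $B=[\Tot(\CB)/\Gm]$, now with two sections. Its restriction to $B_\Delta$ is $N$--generic.

Define $\gamma_B\in\Corr_B$ by formula \eqref{eqn:gamma}, using the pull-back of $\xi$. The section $(0,1)$ of $\CB$ gives a map $T\to B$, which is a regular embedding followed by a smooth map. It pulls $\gamma_B$ back to $\gamma$. So it is enough to show that $\gamma_B=0$.

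\smallskip
\emph{Step 3: the vanishing.} By Proposition \ref{prop:local}, each homogeneous component of $\gamma_B$ has the form $i_*\gamma'$, where $\gamma'\in\Corr_{B_\Delta}$ is homogeneous of length $\leq N$. The ideal $\CI_r$ is homogeneous, so Lemmas \ref{lem:universal} and \ref{lem:plane} apply degree by degree, and give:
$$
i_*\langle\gamma',\psi\rangle=\langle i_*\gamma',\psi\rangle=0\qquad\text{for all }\psi.
$$
By invariance under affine bundles, $i_*:K_{B_\Delta}\to K_B$ is the map:
$$
\Delta_*:K_{(T_0)_\Delta}[t^{\pm1}]\longrightarrow K_{T_0}[t^{\pm1}],
$$
which is injective. So $\langle\gamma',\psi\rangle=0$ for all $\psi$, and $\gamma'=0$ by Theorem \ref{thm:detect}.
\end{proof}

\subsection{}\label{sub:scheme}
Suppose Assumption A holds, and let $M$ be the projective moduli scheme. A choice of universal sheaf on $M\times S$ amounts to a line bundle $u$ on $\CM$ on which scalar automorphisms act with weight one; the universal sheaf is then $\CU\otimes u^{-1}$. This identifies $\CM=M\times B\Gm$ and $K_\CM=K_M[u^{\pm1}]$.

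The compatibility assumed in \cite{N1,N2,N3} says that the two pull-backs of $u$ to the colength one correspondence agree. In that case $u$ commutes with every $\Phi(a)$. Setting $u=1$ gives Theorem \ref{thm:main} and Corollary \ref{cor:main} for $K_M$, over $\BZ$.

We stated our results for the stack because this compatibility is not automatic. The choice in \cite[Appendix]{N1} is $u=\det Rp_*(\CU\otimes\beta)$ for a class $\beta\in K_S$ of rank zero. Its two pull-backs differ by the line bundle $\det\beta$, pulled back from $S$. This can be made trivial for $r=1$, but need not be trivial in general. The discrepancy can always be removed after inverting $r$. Let $L$ be the restriction of $\det\CU$ to a point of $S$; its two pull-backs agree. The class $Lu^{-r}$ comes from $M$, so it is unipotent, and the binomial series defines:
$$
u'=u\cdot(Lu^{-r})^{1/r}
$$
over $\BZ[1/r]$. The two pull-backs of $u'$ agree, since the factors $\det\beta$ cancel. Setting $u'=1$ gives an action on $K_M[1/r]$, with no compatibility hypothesis.

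\section{The small shuffle algebras}\label{sec:shuffle}

\subsection{}
We recall the algebras of \cite{N1}. Let $\BF_k$ be the ring generated by $q_{(j)}^{\pm1}$ and $\Delta_{ij}=\Delta_{ji}$ for $1\leq i\neq j\leq k$, modulo the relations $\Delta_{ij}\cdot(g-(ij)g)=0$ for all $g$. It maps to $K_{S^k}$, with $q_{(j)}$ sent to the canonical class of the $j$--th factor, and $\Delta_{ij}$ to the class of the corresponding diagonal. For $f\in\BF_k[z_1^{\pm1},\dots,z_k^{\pm1}]$, put:
$$
\Upsilon(f)=\Sym\Big[f\prod_{i<j}\zeta_{ij}(z_i/z_j)\Big],\qquad\zeta_{ij}(z)=1+\frac{\Delta_{ij}\,z}{(1-z)(1-q_{(i)}z)}.
$$
Here $\Sym$ is the sum over the symmetric group $S(k)$, which permutes both the variables and the indices of the coefficients. The elements $\Upsilon(f)$ form the algebra $\CS_{\mathrm{sm}}$ under the shuffle product; note that coefficients are inserted before symmetrizing. The specialization is defined in the same way, with $K_{S^k}$ instead of $\BF_k$.

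Define $e(f):K_\CM\to K_{\CM\times S^k}$ additively in $f$, by:
$$
e(g\,z_1^{n_1}\cdots z_k^{n_k})=g\cdot\Phi(e_{n_1})_1\cdots\Phi(e_{n_k})_k.
$$
Since $\Upsilon$ forgets the order of the points, the natural target is the group of $S(k)$--coinvariants. The precise form of Theorem \ref{thm:shuffle}(a) is as follows.

\begin{proposition}
If $f\in\BF_k[z_1^{\pm1},\dots,z_k^{\pm1}]$ and $\Upsilon(f)=0$, then $e(f)$ vanishes as a map to $(K_{\CM\times S^k})_{S(k)}$. In particular, push-forward along $S^k$ yields a ring homomorphism $\CS_{\mathrm{sm}}\to\End(K_\CM)$.
\end{proposition}

\begin{proof}
The half $\CS$ of $\CA$ is the $\BK$--algebra of rational functions generated, under the shuffle product, by:
$$
E_d=\Sym\left[\frac{z_1^{d_1}\cdots z_n^{d_n}\prod_{i<j}\zeta(z_i/z_j)}{\prod_{j<n}(1-qz_{j+1}/z_j)}\right],\qquad\zeta(z)=1+\frac{\e z}{(1-z)(1-qz)}.
$$
It maps to $\CH_r$ by $E_d\mapsto e_d$. Each graded piece has a common denominator, so it is a free abelian group. Fix an ordered homogeneous $\BZ$--basis of $\CS_{>0}$.

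A \textbf{marked word} is a list $a_1,\dots,a_l$ of homogeneous elements of $\CS_{>0}$, of total degree $k$, together with a loopless multigraph on $\{1,\dots,l\}$. We attach two objects to it. The first is the operator:
$$
\prod_{\text{edges }ij}\CO_{\Delta_{ij}}\cdot\Phi(a_1)_1\cdots\Phi(a_l)_l,
$$
pushed forward by the map $S^l\to S^k$ which repeats the $j$--th point $\deg a_j$ times, and then projected to the coinvariants. The second is the element:
$$
\upsilon=\sum_\chi\ \prod_{\text{edges }ij}\e^{(\chi(i))}\cdot\Big(\frac{a_1}\e\Big)^{(\chi(1))}\cdots\Big(\frac{a_l}\e\Big)^{(\chi(l))}\in\CS[\e^{-1}]^{\otimes_\BZ k}.
$$
Here $\chi$ runs over the maps $\{1,\dots,l\}\to\{1,\dots,k\}$ which are constant along edges, and a superscript indicates a tensor factor. Both objects are additive in each $a_j$, and both obey the following rules.
\begin{itemize}
\item If $j$ and $j+1$ are joined by $h\geq1$ edges, they may be merged into one vertex, labeled by $\e^{h-1}a_ja_{j+1}$.
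\item If they are not joined, then the word minus the one with these two vertices exchanged equals the merged word, with label $[a_j,a_{j+1}]/\e$.
\end{itemize}
For the operator this is Theorem \ref{thm:main}, and for $\upsilon$ it is clear from the formula.

By induction on $l$, the rules turn any marked word into an integer combination of ordered monomials in the basis, with no edges. The elements $\upsilon$ of such monomials are linearly independent. Indeed, in a linear relation, take the largest $l$ that occurs, and project to the summand where exactly the first $l$ tensor factors have positive degree. Only monomials with $l$ letters survive, and up to a common factor they give distinct symmetrized basis tensors. So if a combination of marked words has $\upsilon=0$, its operator is zero.

Now $f$ is a combination of marked words whose letters are $q^mz_1^n$, and its operator is $e(f)$. Any map $\chi:\{1,\dots,k\}\to\{1,\dots,k\}$ defines a homomorphism $\BF_k\to\BK^{\otimes k}$. It sends $q_{(j)}$ to $q^{(\chi(j))}$, and sends $\Delta_{ij}$ to $\e^{(\chi(i))}$ if $\chi(i)=\chi(j)$ and to $0$ otherwise. The image of $\Upsilon(f)$ is $\prod_j\e^{(\chi(j))}$ times the component of $\upsilon$ of multidegree $(|\chi^{-1}(1)|,\dots,|\chi^{-1}(k)|)$. Thus $\Upsilon(f)=0$ implies $\upsilon=0$.
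\end{proof}

\subsection{}
The specialization fails to act because $1-q$ annihilates the class of a point.

\begin{proof}[Proof of Theorem \ref{thm:shuffle}(b)]
Choose $\CF\in\CM$ and a point $o\in S$ where $\CF$ is locally free. Let:
$$
f=\kappa\cdot(z_1-z_2),\qquad\kappa=\CO_o\boxtimes1+1\boxtimes\CO_o\in K_{S\times S}.
$$
We have $\kappa\cdot\CO_\Delta=2\CO_{(o,o)}$, on which $q$ acts as $1$. As $z/(1-z)^2$ is invariant under $z\mapsto1/z$, the following holds in the specialized algebra:
$$
\Upsilon(f)=\kappa\cdot(z_1-z_2)\big(\zeta_{12}(z_1/z_2)-\zeta_{12}(z_2/z_1)\big)=0.
$$
On the other hand, a direct computation in $\CS$ gives:
$$
[E_{(1)},E_{(0)}]=-\frac{\e(1-q)z_1z_2(z_1+z_2)}{(z_1-qz_2)(z_2-qz_1)}=-\e E_{(0,1)}.
$$
By \eqref{eqn:commutator} and the symmetry of $\kappa$, the push-forward of $e(f)$ along $S\times S$ is therefore $-2\,\Phi(e_{(0,1)})|_{o}$.

Apply this operator to the class of the point $\CF$, and map the result to $K_M$ by $u\mapsto1$. Since $\CF$ is locally free at $o$, the cone of \eqref{eqn:cone} is a vector bundle of rank $r+1$. So the tower $Z$ of flags $\CF''\subset\CF'\subset\CF$ at $o$ is a $\BP^r$--bundle over $\BP^{r-1}$. Our class is $-2$ times the push-forward of a line bundle along $Z\to M$.

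The map $Z\to M$ is generically injective. Indeed, $\CF''$ determines its embedding in the simple sheaf $\CF^{\vee\vee}$ up to a scalar, and a general $\CF/\CF''$ is cyclic, so it determines $\CF'$. Hence our class has a Hilbert polynomial of degree $2r-1$ with respect to an ample line bundle on $M$. In particular, it is not torsion.
\end{proof}

This example includes $S=\BP^2$ and $r=1$. So the action asserted under Assumption B in \cite[Section 3]{N1} must also be understood with universal coefficients.

\section{Appendix}

\subsection{}
Fix $\rho\geq1$ and $n\geq0$. Let $\CN$ be the component of $\CN_\rho$ with $c_2=n$. It is smooth of dimension $2\rho n$, and carries the rank $n$ bundle $\CV$ and an action of $\BT=\Gm^2\times\Gm^\rho$. The next Lemma is an equivariant form of Kirwan surjectivity \cite{MN}. We include a proof, by the method of \cite{ES,MN}, since we need it over the integral representation ring $R(\BT)$.

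\begin{lemma}\label{lem:kirwan}
The $R(\BT)$--module $K^\BT_\CN$ is spanned by the classes $\Sch_\alpha(\CV)$. It is also spanned by the classes $\Sch_\alpha(\CV^\vee)$.
\end{lemma}

\begin{proof}
Let $\ell\subset\BP^2$ be the framing line. Consider pairs $(\CF',\theta:\CF'\to\CO_\ell^\rho)$ such that $\CF'$ is a torsion-free slope semistable sheaf of rank $\rho$ with $c_1=0$ and $c_2=n$, and all non-zero subsheaves of $\ker\theta$ have negative degree. These are exactly the semistable framed modules of \cite{HL} for the stability polynomial $m\mapsto m/2$, and they are all stable. By \cite{HL}, they have a fine projective moduli space $\overline\CN$. It carries an action of $\BT$ and contains $\CN$ as an open subset.

For $(\CF,\CF')\in\CN\times\overline\CN$, slope semistability and Serre duality give:
$$
\Hom(\CF',\CF(-1))=\Ext^2(\CF',\CF(-1))=0.
$$
So the spaces $\Ext^1(\CF',\CF(-1))$ form a vector bundle $\CG$ of rank $2\rho n$. The connecting map of $0\to\CF(-1)\to\CF\to\CO_\ell^\rho\to0$ sends $\theta$ to an invariant section of $\CG$. This section vanishes exactly where $\theta$ lifts to a map $\CF'\to\CF$. The kernel of such a lift has degree zero and lies in $\ker\theta$, so it is zero, and the lift is an isomorphism. The same argument works in families. Hence the zero scheme is the graph of $\CN\hookrightarrow\overline\CN$, and the section is regular.

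The ADHM monad shows that $[\CG]=\CV\boxtimes\beta+1\boxtimes\beta'$, where $\beta,\beta'$ are virtual equivariant bundles on $\overline\CN$. By the Cauchy formula, the Koszul resolution of the graph has class $\sum_\alpha\Sch_\alpha(\CV)\boxtimes\beta_\alpha$ for some virtual bundles $\beta_\alpha$. Any $\xi\in K_\CN^\BT$ extends to a class $\overline\xi$ on $\overline\CN$, and then:
$$
\xi=\sum_\alpha\Sch_\alpha(\CV)\cdot\chi^\BT\big(\overline\CN,\beta_\alpha\overline\xi\big).
$$
The second claim follows by dualizing, as $\CN$ is smooth.
\end{proof}

\begin{proposition}\label{prop:quot}
Let $T,\Sigma,x$ be as in Definition \ref{def:generic}, let $V$ be a vector bundle on $\Sigma$, and let $T'\to T$ be any morphism. Let $\pi:\Quot_n(V)_{T'}\to T'$ be the projection and $Q$ the tautological bundle. If a class $\eta$ satisfies:
$$
\pi_*\big(\eta\cdot\Sch_\alpha(Q)\big)=0\qquad\text{for all }\alpha,
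$$
then $\eta=0$. The same holds with $Q^\vee$ in place of $Q$.
\end{proposition}

\begin{proof}
We may assume that $V$ has rank $\rho\geq1$. Let $\mathbf Q\subset\CN$ be the locus of subsheaves of $\CO^\rho$ whose quotient is supported at the origin. Surjections of vector bundles on $T$ split. So for any $k$ we may identify:
$$
\CO_\Sigma/I^k\cong\Sym^{<k}(x^*\Omega^1_{\Sigma/T}),\qquad V/I^kV\cong x^*V\otimes\CO_\Sigma/I^k.
$$
Pull-back to the stack of splittings of $x^*\Omega^1_{\Sigma/T}$ and $x^*V$ into line bundles is injective on $K$--theory, as this stack is an affine bundle over a product of flag bundles. We may therefore assume that $\Quot_n(V)_{T'}$ is the bundle with fiber $\mathbf Q$ associated to a $\BT$--torsor on $T'$, and that $Q$ is induced by $\CV$.

Choose a generic one-parameter subgroup of $\BT$ whose weights on $\BA^2$ are positive and much larger than the framing weights. It has finitely many fixed points $\lambda\in\CN$. It contracts the affine Uhlenbeck space to its origin. The map from $\CN$ to that space is projective, with central fiber $\mathbf Q$ \cite{NY}. So the attracting cells $C_\lambda^+$ cover $\CN$, and the repelling cells $C_\lambda^-$ cover $\mathbf Q$. Each cell is isomorphic to a linear representation of $\BT$, and $C_\lambda^+$ meets $C_\lambda^-$ transversally at $\lambda$ \cite{BB}.

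Embed $\CN$ equivariantly in a projective space, and let $k_\lambda$ be the weight of the line $\lambda$. The closure $\overline{C_\lambda^+}$ lies in the span of $\lambda$ and the weight spaces above $k_\lambda$. The closure $\overline{C_\mu^-}$ lies in the span of $\mu$ and the weight spaces below $k_\mu$. So for $\lambda\neq\mu$ these closures are disjoint unless $k_\lambda<k_\mu$, while for $\lambda=\mu$ they meet only at $\lambda$. Let $\tau_\lambda\in K^\BT_\CN$ be the class of the structure sheaf of $\overline{C_\lambda^+}$. We conclude that the matrix:
$$
c_{\lambda\mu}=\chi^\BT\big(\overline{C^-_\mu},\tau_\lambda\big)\in R(\BT)
$$
is unitriangular.

The cells $C_\mu^-$, ordered by $k_\mu$, filter $\Quot_n(V)_{T'}$ by vector bundles over $T'$. By the localization sequence, $\eta$ is a sum over $\mu$ of pull-backs of classes $\xi_\mu\in K_{T'}$ to the bundles with fibers $\overline{C_\mu^-}$. By Lemma \ref{lem:kirwan}, either form of the hypothesis implies that for all $\lambda$:
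$$
0=\pi_*(\eta\cdot\tau_\lambda)=\sum_\mu c_{\lambda\mu}\,\xi_\mu.
$$
Hence all the $\xi_\mu$ vanish, and so does $\eta$.
\end{proof}

\end{document}
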